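\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\en}{en}

\title{The tower height for popular progression differences\\ in vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green showed that if $n$ is large in terms of $\epsilon$, then every subset of $\F_p^n$ of density $\alpha$ has a nonzero common difference for which its density of three-term arithmetic progressions is at least $\alpha^3-\epsilon$. Fox and Pham proved that the dimension needed is a tower of height $\Theta(\log(1/\epsilon))$. For every odd prime $p$, we determine this height up to an additive constant. It is $\frac12\log_{\kappa_p}(1/\epsilon)+O_p(1)$, where $\kappa_p$ is the best constant in a cubic inequality. We show that $\kappa_3=6$, $\kappa_5=10$, and $6\le\kappa_p\le22$ in general. We also determine the order of the height as a function of both $\alpha$ and $\epsilon$, which confirms a conjecture of Fox and Pham for the primes $p<19$.
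\end{abstract}

\section{Introduction}

Roth's theorem \cite{Roth} states that dense sets of integers contain three-term arithmetic progressions. The same is true in $\F_p^n$ for an odd prime $p$, and there the polynomial method \cite{CLP,EG} shows that even an exponentially small density suffices. The number of progressions in a set of density $\alpha$ can nevertheless be far below the proportion $\alpha^3$ found in a random set. In response to a question of Bergelson, Host, and Kra \cite{BHK}, Green proved that the random bound can be recovered by choosing the common difference well.

For a function $f$ on $\F_p^n$, write
\[
\rho_f(d)=\E_x[f(x)f(x+d)f(x+2d)],\qquad \Lambda(f)=\E_d[\rho_f(d)].
\]
We identify a set with its indicator function.

\begin{thm}[Green \cite{Green}]
For each odd prime $p$ and $\epsilon>0$ there is a least positive integer $n_p(\epsilon)$ with the following property. If $n\ge n_p(\epsilon)$ and $A\subset\F_p^n$ has density $\alpha$, then $\rho_A(d)\ge\alpha^3-\epsilon$ for some $d\ne0$.
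\end{thm}

Green's proof uses an arithmetic regularity lemma and gives a tower-type bound. Fox and Pham \cite{FP1} made the striking discovery that a tower is unavoidable. They proved that, for small $\epsilon$, the number $n_p(\epsilon)$ lies between a tower of height $\frac1{52}\log(1/\epsilon)-O(1)$ and a tower of height $\log(1/\epsilon)+5$ with $1/\epsilon$ on top. Fox, Pham, and Zhao \cite{FPZ} obtained the height $\Theta(\log(1/\epsilon))$ in the integers as well. These results fix the height up to a constant factor.

Here we find the height in $\F_p^n$ up to an additive constant. Let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$, and let $\log^*x$ be the least $k\ge0$ with $\tow(k)\ge x$. Using towers of $p$'s instead changes heights by $O_p(1)$. Define
\begin{equation}\label{kappa}
\kappa_p=\inf_g\frac{\E[g^3]-\Lambda(g)}{1-\Lambda(g)},
\end{equation}
where the infimum is over all $k$ and all $g:\F_p^k\to[0,\infty)$ with $\E[g]=1$ and $\Lambda(g)<1$.

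\begin{thm}\label{main}
For every odd prime $p$ and $0<\epsilon\le1/2$,
\[
\log^*n_p(\epsilon)=\frac{\log(1/\epsilon)}{2\log\kappa_p}+O_p(1).
\]
Moreover, $\kappa_3=6$, $\kappa_5=10$, and $6\le\kappa_p\le22$ for all $p$.
\end{thm}

Thus $n_3(\epsilon)$ is a tower of height $\log_{36}(1/\epsilon)+O(1)$, and $n_5(\epsilon)$ is a tower of height $\log_{100}(1/\epsilon)+O(1)$. We do not have a closed form for $\kappa_p$ when $p\ge7$. By Lemma \ref{model} below, it can be found to any given accuracy by a finite-dimensional optimization.

One can also prescribe the density. Let $n_p(\alpha,\epsilon)$ be defined like $n_p(\epsilon)$, but for sets of density at least $\alpha$ and the fixed target $\alpha^3-\epsilon$. Then $n_p(\epsilon)=\max_\alpha n_p(\alpha,\epsilon)$. For $0<\epsilon<\alpha^3$, put
\[
\beta=\alpha^3-\epsilon,\qquad
h_p(\alpha,\epsilon)=\frac{\log(\alpha^3/\epsilon)}{2\log\kappa_p}+\log^*(1/\alpha),\qquad
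R=2+\frac{\log(1/\alpha)}{\log(2\alpha^3/\beta)}.
\]

\begin{thm}\label{main2}
For every odd prime $p$ there are $c,C>0$ such that, for $0<\alpha\le1/5$ and $0<\epsilon<\alpha^3$,
\[
h_p(\alpha,\epsilon)+c\log R-C\ \le\ \log^*n_p(\alpha,\epsilon)\ \le\ h_p(\alpha,\epsilon)+C\log R.
\]
The upper bound holds for all $\alpha\le1$.
\end{thm}

This implies the formula in Theorem \ref{main}. For the lower bound take $\alpha=1/5$. For the upper bound note that $R\le2+\log(1/\alpha)$, so that $\log^*(1/\alpha)+C\log R\le\frac32\log_{\kappa_p}(1/\alpha)+O_p(1)$.

In a second paper \cite[Theorem 2]{FP2}, Fox and Pham determined the height of $n_p(\alpha,\epsilon)$ for $p\ge19$ and $\alpha\le1/2$, up to a constant factor and an additive $O_p(1)$. They conjectured that the same estimates hold for $p<19$. What was missing was the lower bound for large $\epsilon$, since their construction needs larger progression-free sets than are known for these primes. Theorem \ref{main2} supplies this lower bound and so proves the conjecture. (For $1/5<\alpha\le1/2$, the missing bounds have bounded height and there is nothing to prove.) We do not determine the coefficient of $\log R$.

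Both halves of the proof build on \cite{FP1}. The mean cube density increment comes from that paper, as does the idea of repeatedly perturbing a function on a few fibers in independent directions. The last stage of the upper bound is a lemma from \cite{FP2}. The new points are as follows. The excess mean cube density grows by a factor $\kappa_p$ for each exponential, and this rate can be attained with summable errors. The excess starts at order $\sqrt\epsilon$. Finally, a structural argument in the upper bound removes the $1/\epsilon$ from the top of the tower, where it would cost $\log^*(1/\epsilon)$ in height.

\medskip
\noindent\textbf{Organization.} Section \ref{secconst} studies $\kappa_p$. The upper bound in Theorem \ref{main2} is proved in Section \ref{secupper}, and the lower bound in Section \ref{seclower}.

From now on $p$ is a fixed odd prime, $\kappa=\kappa_p$, and implied constants may depend on $p$. Logarithms are to base $2$ unless indicated, and $3$-AP stands for three-term arithmetic progression.

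\section{The growth constant}\label{secconst}

Let $e(t)=\exp(2\pi it/p)$ and $\widehat f(\xi)=\E_x[f(x)e(-\xi\cdot x)]$. For a subspace $H$, let $f_H$ be the function obtained by averaging $f$ on each coset of $H$. Its Fourier transform is the restriction of $\widehat f$ to $H^\perp$. The identity $\Lambda(f)=\sum_\xi\widehat f(\xi)^2\widehat f(-2\xi)$ and H\"older's inequality give
\begin{equation}\label{count}
|\Lambda(f)-\Lambda(f_H)|\le\sum_{\xi\notin H^\perp}|\widehat f(\xi)|^3.
\end{equation}
By (\ref{kappa}), scaling and convexity, every $g:\F_p^k\to[0,\infty)$ of mean $\mu$ satisfies
\begin{equation}\label{key}
\E[g^3]-\mu^3\ge(\kappa-1)\bigl(\mu^3-\Lambda(g)\bigr).
\end{equation}
In \cite{FP1}, this is obtained with $2$ in place of $\kappa$ from Schur's inequality, an observation credited there to Zhao.

For $g\ge0$ of mean $1$, we write
\[
\Phi(g)=\E[g^3]-1,\qquad \lambda(g)=1-\Lambda(g),\qquad v(g)=\E[g^2]-1.
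\]
Thus $\kappa-1$ is the infimum of $\Phi/\lambda$ over those $g$ with $\lambda>0$. The Cauchy--Schwarz inequality $\E[g^2]^2\le\E[g]\E[g^3]$ says that
\begin{equation}\label{phi}
\Phi\ge2v+v^2.
\end{equation}

\begin{lem}\label{values}
We have $\kappa_3=6$, $\kappa_5=10$, and $6\le\kappa_p\le22$ for all $p$.
\end{lem}

\begin{proof}
For $\xi\ne0$ let $x_\xi=|\widehat g(\xi)|^2=x_{-\xi}$, so that $v=\sum x_\xi$. If $p=3$, then $x_\xi\le v/2$ and $\lambda\le\sum x_\xi^{3/2}\le v^{3/2}/\sqrt2$. If $p\ge5$, then $\pm\xi,\pm2\xi$ are distinct, so $x_\xi+x_{2\xi}\le v/2$ and $x_\xi x_{2\xi}\le\frac v8(x_\xi+x_{2\xi})$. Hence
\[
\lambda\le\sum x_\xi x_{2\xi}^{1/2}\le v^{1/2}\Bigl(\sum x_\xi x_{2\xi}\Bigr)^{1/2}\le v^{3/2}/2.
\]
As $2v+v^2\ge2\sqrt2\,v^{3/2}$, this gives $\kappa_p\ge1+4\sqrt2>6$ for $p\ge5$.

Now let $p\in\{3,5\}$. We claim that
\begin{equation}\label{small}
(2p-1)\lambda\le2v+v^2.
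\end{equation}
Suppose first that $g$ is defined on $\F_p$. We have just seen that $\lambda\le v^{3/2}/\sqrt{p-1}$. This proves (\ref{small}) for $v\le1/(p-1)$, since $(2+v)/\sqrt v$ is decreasing in that range. For larger $v$, put $\varphi=g-1$. Every three-element subset of $\F_p$ underlies exactly $6/(p-2)$ ordered $3$-APs. Since $\sum\varphi(x)=0$, the third elementary symmetric function of the values of $\varphi$ is $\frac13\sum\varphi(x)^3$. It follows that $\lambda=-\Lambda(\varphi)=-\E[\varphi^3]/(p-2)$. As $\Phi=3v+\E[\varphi^3]$, inequality (\ref{phi}) gives
\[
\lambda\le\frac{v(1-v)}{p-2}\le\frac v{p-1}\le\frac{v(2+v)}{2p-1}.
\]
In higher dimension, partition the nonzero frequencies into lines $\ell$ through the origin. Each $g_{\ell^\perp}$ is a nonnegative function of one coordinate, and we have $\lambda(g)=\sum_\ell\lambda(g_{\ell^\perp})$ and $v(g)=\sum_\ell v(g_{\ell^\perp})$. Since $2v+v^2$ is superadditive, (\ref{small}) follows. With (\ref{phi}), it shows that $\kappa_p\ge2p$ for $p\in\{3,5\}$.

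For any $p$, the normalized indicator of $\F_p\setminus\{0\}$ has $\lambda=(p-1)^{-2}$ and $\Phi=(2p-1)\lambda$. So $\kappa_p\le2p$. For $p\ge13$, choose an interval $J\subset\F_p$ of density $\phi\in[1/4,4/11]$ and let $g$ be the normalized indicator of its complement. As in \cite{FP1}, inclusion-exclusion and $\Lambda(J)\ge\phi^2/2$ give $\lambda\ge(\phi^2/2-\phi^3)/(1-\phi)^3$. Since $\Phi=(1-\phi)^{-2}-1$, we obtain
\[
\frac\Phi\lambda\le\frac{(2-\phi)(1-\phi)}{\phi(1/2-\phi)}\le21.\qedhere
\]
\end{proof}

The lower bound construction needs nearly extremal functions that are bounded and have few variables.

\begin{lem}\label{model}
For each $0<\theta\le1$ there are $k=O(\theta^{-2})$ and $g:\F_p^k\to[0,4.75]$ of mean $1$ such that $\lambda(g)=\Omega(1)$ and $\Phi(g)\le(\kappa-1+\theta)\lambda(g)$. The implied constants are absolute.
\end{lem}

\begin{proof}
Let $t=\kappa-1+\theta/2\le21.5$ and $J(g)=\E[g^3]+t\Lambda(g)$. On some space $V=\F_p^n$ there is a nonnegative function of mean $1$ with $J<1+t$. Let $g$ minimize $J$ among the nonnegative functions of mean $1$ on $V$. The partial derivatives $\partial J/\partial g(x)$ are equal at all points $x$ of the support of $g$. By Euler's identity for cubic forms, their common value is $3J(g)/|V|$. Each is also at least $3g(x)^2/|V|$. So $g(x)^2\le J(g)<22.5$ and $g\le4.75$.

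We have $\Phi<t\lambda$, so $\lambda>0$ and $v\le\Phi/2\le11\lambda\le11$. Also $\lambda\le v^{3/2}\le(11\lambda)^{3/2}$, so $\lambda\ge11^{-3}$. Let $H^\perp$ be the span of the nonzero $\xi$ with $|\widehat g(\xi)|\ge\delta$. It has dimension at most $11\delta^{-2}$. Passing from $g$ to $g_H$ increases neither the maximum nor $\Phi$, and by (\ref{count}) it changes $\lambda$ by at most $11\delta$. If $\delta$ is a small constant multiple of $\theta$, then $g_H$, viewed as a function on $V/H$, is as required.
\end{proof}

\section{Upper bound}\label{secupper}

We prove the upper bound for weighted sets. It applies to a set of density at least $\alpha$ after scaling down its indicator function.

\begin{thm}\label{upper}
Let $0<\epsilon<\alpha^3\le1$. If $f:\F_p^n\to[0,1]$ has mean $\alpha$ and $\rho_f(d)<\beta$ for all $d\ne0$, then $\log^*n\le h_p(\alpha,\epsilon)+O(\log R)$.
\end{thm}

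The proof has three stages. We first capture excess mean cube density of order at least $\sqrt{\epsilon/\alpha^3}$ using a few subspaces of controlled size. We then multiply the excess by $\kappa$ at each step until it is large. A lemma from \cite{FP2} finishes the argument. The intersection of the initial subspaces may be far too small, so in the second stage we refine them separately and record where each one makes its gain.

Fix $f$ as in the theorem. We may assume that $\beta\ge\alpha^4/2$, because for all $\beta\le\alpha^4/2$ the claimed bound is $\log^*(1/\alpha)+O(1)$. Let $G=\F_p^n$, $F=f/\alpha$ and $\eta=\epsilon/\alpha^3$. Then $\E[F]=1$, $\E[F^2]\le1/\alpha$, and
\begin{equation}\label{hyp}
\rho_F(0)\le\alpha^{-2},\qquad \rho_F(d)\le1-\eta\quad(d\ne0).
\end{equation}
A constant $0<c_0\le1$ depending only on $p$ will be chosen at the end of the section. Let $C_0$ be an integer which is sufficiently large in terms of $p$ and $c_0$, and put
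\[
u_0=\lceil C_0/\alpha\rceil,\qquad u_{k+1}=2^{u_k^2},\qquad s=\lceil\tfrac12\log_\kappa(1/\eta)\rceil+C_0.
\]
Since $4u_{k+1}^2\le2^{4u_k^2}$, we have
\begin{equation}\label{uk}
\log^*u_k\le k+\log^*(1/\alpha)+O(1).
\end{equation}
Also $u_k\ge u_0^{2^k}$, so $u_{s-3}$ exceeds any prescribed fixed power of $2/\epsilon$ once $C_0$ is large. By (\ref{uk}) we may assume that $n\ge u_{s+1}$. The quantity $\delta=\alpha^{-2}/|G|$ is then smaller than any prescribed fixed power of $\epsilon/2$.

Let $a(\xi)=|\widehat F(\xi)|$ for $\xi\ne0$, and let $a(0)=0$. The natural scale of the problem is
\[
\sigma=\Bigl(\sum_\xi a(\xi)^3\Bigr)^{1/2}.
\]
By (\ref{count}) and (\ref{hyp}), $1-\sigma^2\le\Lambda(F)\le1-\eta+\delta$. Hence $\sigma^2\ge\eta/2$. We measure subsets of $G$ by $\nu(X)=|X|/(\sigma|G|)$, and all integrals are with respect to $\nu$.

\subsection{The initial subspaces}

Let $E(S)$ be the number of solutions to $\xi_1+\xi_2=\xi_3+\xi_4$ in $S$. The Balog--Szemer\'edi--Gowers theorem \cite{BS,Gowers} states that if $K\ge2$ and $E(S)\ge|S|^3/K$, then $S$ has a subset of size at least $K^{-O(1)}|S|$ with doubling constant $K^{O(1)}$. Ruzsa's theorem \cite{Ruzsa} states that a set $S'\subset\F_p^n$ with doubling constant $K'$ lies in an affine subspace of size at most $K'^2p^{K'^4}|S'|$. Together they give the following.

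\begin{lem}\label{bsg}
If $K\ge2$ and $S\subset\F_p^n$ is a nonempty set with $E(S)\ge|S|^3/K$, then there is a subspace $W$ with $|W\cap S|\ge K^{-O(1)}|S|$ and $|W|\le p^{K^{O(1)}}|S|$.
\end{lem}

\begin{lem}\label{start}
There are $\theta\in[2^{-13}\epsilon,1]$ and subspaces $H_1,\dots,H_m$ of $G$ such that $m$ and all $|\log\nu(H_j)|$ are at most $(2/\theta)^{O(1)}$, and
\[
\sum_{\xi\in H_1^\perp\cup\dots\cup H_m^\perp}a(\xi)^2\ge\frac{\sigma\theta^{-1/2}}{64}.
\]
The implied constants do not depend on $c_0$ or $C_0$.
\end{lem}

\begin{proof}
Expanding $F=1+(F-1)$ gives $\rho_F=1+Q+T$, where $T=\rho_{F-1}$ and
\begin{equation}\label{QT}
\widehat Q(\xi)=2a(\xi)^2+a(\xi/2)^2,\qquad
|\widehat T(\xi)|\le\sum_\zeta a(\zeta)a(\zeta+\xi)a(2\zeta+\xi)\le\sigma^2.
\end{equation}
The last step is H\"older's inequality. For a nonempty set $S$ of frequencies, let
\[
\tau(S)=\max_{\xi_0}\E_{\xi\in S}|\widehat T(\xi+\xi_0)|.
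\]
For $t\ge1$, consider the weight $w(d)=|1+t\,\E_{\xi\in S}\,e(\xi\cdot d)|^2$. By (\ref{hyp}), $\E[w(Q+T)]\le w(0)\delta\le4t^2\delta$. Both $\widehat w$ and $\widehat Q$ are nonnegative, so $\E[wQ]\ge4t\min_Sa^2$. Expanding $w$ also shows that $|\E[wT]|\le\sigma^2+3t^2\tau(S)$. Therefore
\begin{equation}\label{test}
4t\min_{\xi\in S}a(\xi)^2\le\sigma^2+3t^2\tau(S)+4t^2\delta.
\end{equation}
Taking $t=1$ and $|S|=1$ shows that $a(\xi)\le2\sigma$ for all $\xi$.

It follows that the sets $S_j=\{\xi:2^{-j}\sigma<a(\xi)\le2^{1-j}\sigma\}$, $j\ge0$, partition the support of $a$. Since $\sum_{j\ge0}2^{-j/2}<4$, there is a $j$ with $\sum_{S_j}a^3\ge2^{-j/2}\sigma^2/4$. Take the largest such $j$, and put $\theta=2^{-j}$. Then
\begin{equation}\label{size}
\frac{\theta^{-5/2}}{32\sigma}\le|S_j|\le\frac{\theta^{-3}}\sigma.
\end{equation}
So any set containing at least half of $S_j$ has $\sum a^2\ge\sigma\theta^{-1/2}/64$. As $\sum a^2\le1/\alpha$, we also get $\theta\ge(\alpha\sigma/64)^2\ge2^{-13}\epsilon$.

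Let $\theta'=(\theta/2)^{24}$ and $U=\{\xi:a(\xi)>\theta'\sigma\}$. Then $|U|\le\theta'^{-3}/\sigma$, and the maximality of $j$ gives $\sum_{\xi\notin U}a(\xi)^3\le\theta'^{1/2}\sigma^2$.

Consider any $S\subset S_j$ with $|S|\ge|S_j|/2$. Taking $t=\theta^{-2}$ in (\ref{test}) gives $\tau(S)\ge\theta^4\sigma^2/2$. Let $\xi_0$ attain the maximum in $\tau(S)$. In the sum in (\ref{QT}), the terms with $\zeta\notin U$ or $\zeta+\xi\notin U$ contribute at most $2\theta'^{1/6}\sigma^2\le\theta^4\sigma^2/4$, by H\"older's inequality. Every other term is at most $8\sigma^3$. Hence the number $Z$ of pairs $(\xi,\zeta)\in S\times U$ with $\zeta+\xi+\xi_0\in U$ satisfies
\[
Z\ge\frac{\theta^4|S|}{32\sigma}.
\]
Two applications of Cauchy--Schwarz give $Z^4\le|U|^2E(S)E(U)\le|U|^5E(S)$. Since $\sigma|S|\ge1/64$, we conclude that $E(S)\ge(\theta/2)^{O(1)}|S|^3$.

By Lemma \ref{bsg} and (\ref{size}), there is a subspace $W$ containing at least $(\theta/2)^{O(1)}|S_j|$ elements of $S$, with $|\log(\sigma|W|)|\le(2/\theta)^{O(1)}$. Apply this repeatedly to the uncovered part of $S_j$. After at most $(2/\theta)^{O(1)}$ steps, half of $S_j$ is covered. The annihilators of the subspaces found are as required, since $\nu(W^\perp)=1/(\sigma|W|)$.
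\end{proof}

\subsection{The density increment}

Let $\psi(x)=x^3-3x+2=(x-1)^2(x+2)$. This function is convex on $[0,\infty)$, and $2(x-1)^2\le\psi(x)\le2\alpha^{-3}$ for $0\le x\le1/\alpha$. Since $F$ has mean $1$, the excess mean cube density of a subspace $H$ is $\E[F_H^3]-1=\E[\psi(F_H)]$.

A \emph{system} $\mathcal S$ is a list of pairs $(H_1,X_1),\dots,(H_m,X_m)$, where $H_j$ is a subspace and $X_j$ is a possibly empty union of cosets of $H_j$. Its \emph{value} and \emph{energy} are
\[
\val(\mathcal S)=\sum_j\int_{X_j}\psi(F_{H_j})-2\alpha^{-3}\sum_{i<j}\nu(X_i\cap X_j),\qquad
\en(\mathcal S)=\frac1\sigma\sum_{\xi\in\bigcup_jH_j^\perp}a(\xi)^2.
\]
To \emph{merge} two pairs is to replace them by $(H_i\cap H_j,X_i\cup X_j)$. This clearly does not decrease the energy. It does not decrease the value either. Indeed, Jensen's inequality gives
\[
\int_{X_i\cup X_j}\psi(F_{H_i\cap H_j})\ge\int_{X_i}\psi(F_{H_i})+\int_{X_j}\psi(F_{H_j})-2\alpha^{-3}\nu(X_i\cap X_j),
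\]
and the total overlap with the other sets does not increase.

A system is \emph{$u$-bounded} if $m\le\log\log u$ and, for every $j$, we have $2^{-u}\le\nu(H_j)\le2^u$ and $\nu(X_j)\le2^u$. Call an integer $k\ge0$ \emph{good} if some $u_k$-bounded system has value at least $c_0(\kappa^k+1)$.

\begin{lem}\label{increment}
Let $0\le k<s$, and suppose that none of $k+1,\dots,s$ is good. For every $u_k$-bounded system $\mathcal S$, there is a $u_{k+1}$-bounded system with value at least $\max\{\kappa\val(\mathcal S),\en(\mathcal S)\}-c_0$.
\end{lem}

\begin{proof}
We first separate the subspaces. Start with $w=u_k$. Whenever $\nu(H_i\cap H_j)>2^{-16w}$ for some $i\ne j$, merge these two pairs and replace $w$ by $16w$. This happens at most $\log\log u_k$ times. We arrive at a system, still denoted by $(H_j,X_j)_{j\le m}$, and an integer $w$ with $u_k\le w\le u_k(\log u_k)^4$, such that
\begin{equation}\label{sep}
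2^{-w}\le\nu(H_j)\le2^w,\qquad\nu(X_j)\le2^w,\qquad\nu(H_i\cap H_j)\le2^{-16w}\quad(i\ne j).
\end{equation}
Note that $2^{7w}\le u_{k+1}$. Put $t=2^{6w}$.

Fix one pair $(H,X)$. Identify each coset of $H$ with $H$ by a translation, and take the Fourier transform of $F$ on that coset. List the absolute values of the nontrivial coefficients, from all cosets together, as $c_1\ge c_2\ge\cdots$. Let $H^{(i)}\subset H$ be the common kernel of the characters belonging to $c_1,\dots,c_i$. Let $Y^{(i)}$ be the union of the cosets to which they belong. We claim that
\begin{equation}\label{decay}
\nu(H)\,i\,c_i^2\le i^{1/6}\qquad\text{for all }i\ge t.
\end{equation}
Suppose that this fails for some $i$. Parseval's identity gives $i^{1/6}<\int F^2\le1/(\alpha\sigma)$, so $i^2\le u_s$. The system consisting of the single pair $(H^{(i)},Y^{(i)})$ is $i^2$-bounded, as $\nu(H^{(i)})\ge2^{-w}p^{-i}$ and $\nu(Y^{(i)})\le i2^w$. By Parseval's identity on each coset, its value is at least
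\[
2\int_{Y^{(i)}}(F_{H^{(i)}}-1)^2\ge2\nu(H)(c_1^2+\dots+c_i^2)>i^{1/6}.
\]
Let $l$ be least with $u_l\ge i^2$. Then $k<l\le s$ and $i^{1/6}>u_{l-1}^{1/12}\ge\kappa^l+1$. So $l$ is good, contrary to our assumption. This proves (\ref{decay}), and hence
\begin{equation}\label{tail}
\nu(H)\sum_{i>t}c_i^3\le\nu(H)^{-1/2}\sum_{i>t}i^{-5/4}\le4\cdot2^{-w}.
\end{equation}

Let $H'=H^{(t)}$ and $Y=Y^{(t)}$. Let $\widetilde F$ equal $F_{H'}$ on $Y$ and $F_H$ elsewhere. For a coset $C$ of $H$, write $\Lambda_C$ for the $3$-AP density within $C$. By (\ref{hyp}),
\[
\sum_C\nu(C)\Lambda_C(F)=\nu(G)\,\E_{d\in H}[\rho_F(d)]\le\nu(G)+\frac{\delta}{\sigma^2\nu(H)}\le\nu(G)+2^{-w},
\]
where the last step uses $n\ge u_{s+1}$ and $w\le u_s$. Passing from $F$ to $\widetilde F$ discards only coefficients $c_i$ with $i>t$. So (\ref{count}) and (\ref{tail}) give
\[
\sum_C\nu(C)\Lambda_C(\widetilde F)\le\nu(G)+5\cdot2^{-w}.
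\]
Now apply (\ref{key}) to $\widetilde F$ on each coset and sum. Since $\int_GF_H^3-\nu(G)=\int_G\psi(F_H)$, we obtain
\[
\int_Y\bigl(\psi(F_{H'})-\psi(F_H)\bigr)=\int_G(\widetilde F^3-F_H^3)\ge(\kappa-1)\Bigl(\int_G\psi(F_H)-5\cdot2^{-w}\Bigr).
\]
Put $X'=X\cup Y$. Using Jensen's inequality on the cosets in $X\setminus Y$, and $\psi\ge0$, we get
\begin{equation}\label{gain}
\int_{X'}\psi(F_{H'})\ge\int_X\psi(F_H)+(\kappa-1)\int_G\psi(F_H)-105\cdot2^{-w}.
\end{equation}

Do this for every pair. Each $X_j'$ consists of at most $2^{2w}+t\le2^{7w}$ cosets of $H_j$, and $\nu(H_j')\ge2^{-w}p^{-t}$. So the system $(H_j',X_j')_{j\le m}$ is $u_{k+1}$-bounded. A coset of $H_i$ meets a coset of $H_j$ in at most one coset of $H_i\cap H_j$. By (\ref{sep}), it follows that $\nu(X_i'\cap X_j')\le2^{-2w}$ for $i\ne j$. Finally,
\[
\sum_j\int_G\psi(F_{H_j})\ge\sum_j\int_{X_j}\psi(F_{H_j})\ge\val(\mathcal S),\qquad
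\sum_j\int_G\psi(F_{H_j})\ge\sum_j\int_G(F_{H_j}-1)^2\ge\en(\mathcal S).
\]
Summing (\ref{gain}) shows that the new system has value at least
\[
\max\{\kappa\val(\mathcal S),\en(\mathcal S)\}-105m2^{-w}-\alpha^{-3}m^22^{-2w}.
\]
The two error terms total at most $c_0$, since $m\le w$ and $w\ge C_0/\alpha$.
\end{proof}

When the mean cube density $b(H)=\E[f_H^3]$ is much larger than $\beta$, it grows faster. We use the following result, whose proof relies on the arithmetic removal lemma of Fox and Lov\'asz \cite{FL}.

\begin{lem}[Fox and Pham {\cite[Lemma 10]{FP2}}]\label{fast}
There are $K_p\ge2$ and $\tau_p>0$ with the following property. Let $f:\F_p^n\to[0,1]$ have mean $\alpha$ and satisfy $\rho_f(d)<\beta<\alpha^3$ for all $d\ne0$. If $H$ is a subspace with $|H|\ge2\alpha/\beta$ and $b(H)\ge K_p\beta$, then there is a subspace $H'\subset H$ with
\[
\codim H'\le\codim H+36\beta^{-2}p^{\codim H}\qquad\text{and}\qquad b(H')/\beta>(b(H)/\beta)^{1+\tau_p}.
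\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{upper}]
The subspaces from Lemma \ref{start}, paired with empty sets, form a system of energy at least $\theta^{-1/2}/64$. Let $k_1$ be least such that this system is $u_{k_1}$-bounded. Since $\theta\ge2^{-13}\epsilon$ and $\log\log u_{s-1}\ge u_{s-3}$, we have $k_1<s$. Since $u_k\ge\tow(k)$, we also have $k_1\le\log^*(1/\theta)+O(1)$, with a constant independent of $c_0$ and $C_0$. We can therefore fix $c_0$, depending only on $p$, so that
\[
c_0(\kappa^{k_1+1}+2)\le\theta^{-1/2}/64
\]
whatever the value of $\theta$.

One of $k_1+1,\dots,s$ is good, as otherwise Lemma \ref{increment} would show that $k_1+1$ is good. Let $k\le s$ be the largest good integer. If $k<s$, then Lemma \ref{increment} gives a $u_{k+1}$-bounded system of value at least $\kappa c_0(\kappa^k+1)-c_0\ge c_0(\kappa^{k+1}+1)$, a contradiction. Hence $s$ is good.

Take a system witnessing this and merge all its pairs. Each of its at most $\log\log u_s$ subspaces has codimension at most $u_s+\log(1/\sigma)\le2u_s$. So we obtain a subspace $H$ with $\codim H\le u_{s+1}$ and
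\[
b(H)/\alpha^3-1=\E[\psi(F_H)]\ge\sigma c_0\kappa^s\ge c_0\kappa^{C_0}/\sqrt2\ge K_p.
\]
Now apply Lemma \ref{fast} for as long as the current subspace has size at least $2\alpha/\beta$. The ratio $b/\beta$ starts above $2\alpha^3/\beta$ and never exceeds $\alpha/\beta\le(2\alpha^3/\beta)^{2R}$. So there are $O(\log R)$ applications. As $\beta\ge\alpha^4/2$, each one turns a codimension of at most $u_l$ into a codimension of at most $u_{l+1}$. The last subspace has size less than $4\alpha^{-3}$. Hence $n\le u_l$ for some $l=s+O(\log R)$, and (\ref{uk}) completes the proof.
\end{proof}

\section{Lower bound}\label{seclower}

In this section $0<\alpha\le1/5$ and $0<\epsilon<\alpha^3$. We construct weighted sets as follows.

\begin{thm}\label{lower}
Suppose that $\max\{\alpha^3/\epsilon,R\}$ is sufficiently large in terms of $p$, and let $\Delta=\min\{\epsilon,\beta/2\}$. There is a function $f:\F_p^n\to[0,1]$ of mean $\alpha$ such that $\rho_f(d)\le\beta-\Delta$ for all $d\ne0$, and
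\[
\log^*n\ge h_p(\alpha,\epsilon)+\Omega(\log R)-O(1).
\]
\end{thm}

\subsection{From weighted to unweighted}

We first deduce the lower bound in Theorem \ref{main2}, by random sampling as in \cite{FP1}. A single point contains no nontrivial $3$-AP, so $n_p(\alpha,\epsilon)>\lfloor\log_p(1/\alpha)\rfloor$. This suffices if $\alpha^3/\epsilon$ and $R$ are both bounded.

Otherwise take $f$ from Theorem \ref{lower}. Since $\alpha^3/\epsilon$ or $R$ is large, we have $\beta\ge2\alpha^4$. Thus
\[
\log^*(1/\Delta)\le\log^*(1/\alpha)+\log^*(\alpha^3/\epsilon)+O(1)<\log^*n,
\]
and so $n\ge1/\Delta\ge125$. Let $N=p^n$, and put each $x$ in a set $A$ independently with probability $f(x)$. The density of $A$ has expectation $\alpha$, and $\rho_A(d)$ has expectation $\rho_f(d)$ for $d\ne0$. Adding or removing one point changes each of these $N$ quantities by at most $3/N$. By the bounded differences inequality, each deviates from its expectation by more than $\Delta/10$ with probability at most $2\exp(-\Delta^2N/450)<1/N$. Fix an $A$ for which none does. Adding at most $\Delta N/5$ points gives a set of density at least $\alpha$ with $\rho_A(d)\le\beta-\Delta+7\Delta/10<\beta$ for all $d\ne0$. Hence $n_p(\alpha,\epsilon)>n$.

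\medskip
\noindent\textbf{Construction idea.} We begin with the complement of a point in a space of size $1/\sigma$. Every nonzero difference falls short of the random bound by about $\sigma^2$, while the zero difference exceeds it by about $\sigma$. When new coordinates are added, the differences supported on them inherit this excess. We cancel it by placing independent copies of a function from Lemma \ref{model} on just enough fibers. This multiplies the excess by about $\kappa$ and makes room for exponentially many new coordinates, so we can repeat it about $\log_\kappa(1/\sigma)$ times. Once the excess has constant order, we perturb all the fibers, which gives the term $\log R$. When $\epsilon/\alpha^3$ is not small, we start instead from a product of many copies of one fixed example.

\subsection{Perturbing the fibers}

The next lemma is the perturbation step of \cite{FP1}, with an arbitrary function in place of an interval.

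\begin{lem}\label{perturb}
Let $F:\F_p^n\to[0,\infty)$, let $Y\subset\F_p^n$ have size $t\ge1$, and let $g:\F_p^k\to[0,M]$ have mean $1$. Suppose that $\theta>0$ and the integer $m$ satisfy
\[
3k+3\log_pt+1\le m\le\frac{\theta^2t}{M^6\ln p}.
\]
Then there are linear maps $L_y:\F_p^m\to\F_p^k$, $y\in Y$, such that
\begin{equation}\label{conc}
\E_{y\in Y}[\rho_g(L_yd')]\le\Lambda(g)+\theta\qquad\text{for all }d'\ne0,
\end{equation}
and the following holds. Define $F'$ on $\F_p^n\times\F_p^m$ by $F'(y,z)=F(y)g(L_yz)$ for $y\in Y$, and $F'(y,z)=F(y)$ otherwise. Then $\E[F']=\E[F]$, we have $\rho_{F'}(d,d')=\rho_F(d)$ whenever $d\ne0$, and
\begin{equation}\label{zero}
\rho_{F'}(0,d')=\rho_F(0)+p^{-n}\sum_{y\in Y}F(y)^3\bigl(\rho_g(L_yd')-1\bigr).
\end{equation}
\end{lem}

\begin{proof}
Choose the maps independently and uniformly at random. For fixed $d'\ne0$, the variables $\rho_g(L_yd')$ are independent, lie in $[0,M^3]$, and have mean $\Lambda(g)$. By Hoeffding's inequality and the union bound, (\ref{conc}) fails with probability at most $p^m\exp(-2\theta^2t/M^6)\le1/3$. The probability that some set of at most three of the maps is not jointly surjective is at most $t^3p^{3k-m}\le1/3$. Fix maps for which neither event occurs.

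For uniform $z$, any three or fewer of the vectors $L_yz$ are now independent and uniform. This gives $\E[F']=\E[F]$ and (\ref{zero}). If $d\ne0$, then $y,y+d,y+2d$ are distinct, so the average of $\prod_{j=0}^2F'(y+jd,z+jd')$ over $z$ is $\prod_{j=0}^2F(y+jd)$. Hence $\rho_{F'}(d,d')=\rho_F(d)$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

A \emph{$(\gamma,B)$-weight} of dimension $n$ is a function $F:\F_p^n\to[0,B]$ of mean $1$ with $\rho_F(d)\le\gamma$ for all $d\ne0$.

\subsubsection{The construction}

The first lemma alone gives the lower bound in Theorem \ref{main}.

\begin{lem}\label{stage1}
For all sufficiently small $\eta>0$, there is a $(1-\eta,5)$-weight of dimension $n$ with $\log^*n\ge\frac12\log_\kappa(1/\eta)-O(1)$.
\end{lem}

\begin{proof}
Choose $n_1$ so that $\sigma=p^{-n_1}$ satisfies $\sqrt\eta\le\sigma<p\sqrt\eta$. Let $A_1$ be a large constant, and let $A_{i+1}=\kappa(1+i^{-2})A_i$. Since $\prod(1+i^{-2})<4$, we have $A_1\kappa^{i-1}\le A_i\le4A_1\kappa^{i-1}$. We construct functions $F_i:\F_p^{n_i}\to[0,4.75]$ of mean $1-\sigma$ with
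\begin{equation}\label{inv}
\rho_{F_i}(d)\le1-3\sigma\quad(d\ne0),\qquad\rho_{F_i}(0)\le1-3\sigma+A_i\sigma.
\end{equation}
The indicator function $F_1$ of $\F_p^{n_1}\setminus\{0\}$ has these properties.

Given $F_i$, let $\theta_i=1/(4i^2)$. Apply Lemma \ref{model} with $\theta_i$ to get a function $g_i$ in $k_i=O(i^4)$ variables, and write $\lambda_i=\lambda(g_i)$. Put
\[
P_i=\sigma p^{n_i}\ge1,\qquad t_i=\left\lceil\frac{A_iP_i}{(1-\theta_i)\lambda_i}\right\rceil.
\]
Since $A_i\ge1/\theta_i$, we have $A_iP_i\le t_i\le(1+4\theta_i)A_iP_i/\lambda_i$. In particular, $t_ip^{-n_i}=O(\sigma\kappa^i)$.

Let $Y$ be a set of $t_i$ points at which $F_i=1$. The earlier steps leave $F_i$ equal to $1$ outside a set of density at most $\sigma+\sum_{j<i}t_jp^{-n_j}$. So $Y$ exists for all $i\le s$, for some $s=\log_\kappa(1/\sigma)-O(1)$.

Let $m_i=\lfloor(\theta_i\lambda_i)^2t_i/(5^6\ln p)\rfloor$. We have $\lambda_i=\Omega(1)$ and $t_i\ge A_16^{i-1}P_i$. If $A_1$ is large enough, it follows that for every $i$,
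\[
m_i\ge\max\{P_i,\ 3k_i+3\log_pt_i+1\}.
\]
Apply Lemma \ref{perturb} with $g=g_i$, $M=5$ and $\theta=\theta_i\lambda_i$ to obtain $F_{i+1}$, in dimension $n_{i+1}=n_i+m_i$. Its values lie in $[0,4.75]$, because $F_i=1$ on $Y$. Differences that are nonzero in the first $n_i$ coordinates satisfy (\ref{inv}) by induction. For $d'\ne0$, (\ref{conc}) and (\ref{zero}) give
\[
\rho_{F_{i+1}}(0,d')\le\rho_{F_i}(0)-(1-\theta_i)\lambda_it_ip^{-n_i}\le\rho_{F_i}(0)-A_i\sigma\le1-3\sigma.
\]
For the zero difference, (\ref{zero}) gives
\[
\rho_{F_{i+1}}(0)-\rho_{F_i}(0)=\Phi(g_i)t_ip^{-n_i}\le(\kappa-1+\theta_i)(1+4\theta_i)A_i\sigma\le(A_{i+1}-A_i)\sigma.
\]
So (\ref{inv}) holds for $i+1$.

As $P_{i+1}=P_ip^{m_i}\ge2^{P_i}$, we have $n_{s+1}\ge m_s\ge P_s\ge\tow(s-1)$. The function $F_{s+1}/(1-\sigma)$ has mean $1$, and it is at most $5$ if $\sigma\le1/20$. Its $3$-AP density with any nonzero difference is at most $(1-3\sigma)/(1-\sigma)^3\le1-2\sigma^2\le1-\eta$.
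\end{proof}

The quantity $\Lambda$ is multiplicative under tensor products. Taking tensor powers of a fixed function from Lemma \ref{model}, we see that for each $x\ge2$ there is a $g$ of mean $1$ with
\begin{equation}\label{tensor}
g:\F_p^k\to[0,M],\qquad\Lambda(g)\le1/x,\qquad k=O(\log x),\qquad M=x^{O(1)}.
\end{equation}

\begin{lem}\label{stage2}
There is a constant $D\ge2$ with the following property. Suppose that $B\ge2$, $\gamma\ge1/B$ and $p^n\ge B^D$, and that there is a $(\gamma,B)$-weight of dimension $n$. Then there is a $(\gamma,B^D)$-weight of dimension $n'$, where $n'/2\ge2^{n/2}$ and $p^{n'}\ge B^{D^2}$.
\end{lem}

\begin{proof}
Let $F$ be the given weight, and take $g$ from (\ref{tensor}) with $x=2B^4$. Let $Y=\F_p^n$, $\theta=1/x$ and $m=\lceil p^{n/2}\rceil$. If $D$ is large, then the hypothesis of Lemma \ref{perturb} holds, $BM\le B^D$, and $n'=n+m$ satisfies the stated bounds. For $d'\ne0$,
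\[
\rho_{F'}(0,d')=\E_y[F(y)^3\rho_g(L_yd')]\le2B^3/x\le\gamma.
\]
The other nonzero differences inherit the bound $\gamma$ from $F$.
\end{proof}

The next lemma takes the place of the progression-free sets in \cite{FP2}. A plain tensor power of a weight fails for differences that vanish in many factors. To repair this, we perturb each factor using linear maps on the whole space.

\begin{lem}\label{amplify}
Let $D$ be as in Lemma \ref{stage2}. For every $K\ge2$ there is a $(1/K,B)$-weight of dimension $n$ with $K\le B\le K^{O(1)}$ and $p^n\ge B^D$.
\end{lem}

\begin{proof}
Fix $g$ as in (\ref{tensor}) with $x=500$. Let $\eta$ be a constant which is sufficiently small in terms of $p$, $g$ and $D$. By Lemma \ref{stage1}, there is a $(1-\eta,5)$-weight $F_0$ of dimension $l\ge1/\eta$. Put
\[
b=\lceil4\eta^{-1}\ln K\rceil,\qquad m=3b(l+k)+1,\qquad V=(\F_p^l)^b\times\F_p^m.
\]
For $1\le i\le b$ and $y\in\F_p^l$, choose independent uniformly random linear maps $L_{i,y}:V\to\F_p^k$. For $x=(y_1,\dots,y_b,z)\in V$, define
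\[
F(x)=\prod_{i=1}^bF_0(y_i)\,g(L_{i,y_i}x).
\]
Then $F\le B$, where $B=(5M)^b$. We have $K\le B\le K^{O(1)}$ and $|V|\ge p^{lb}\ge B^D$.

With probability at least $1-p^{3lb}p^{3kb-m}\ge2/3$, the following holds: whenever at most three values of $y$ are chosen for each $i$, the corresponding maps $L_{i,y}$ are jointly surjective on the factor $\F_p^m$. In that case we can average over $z$ first, as in Lemma \ref{perturb}. We find that $\E[F]=1$ and that, for $d=(d_1,\dots,d_b,d')$,
\[
\rho_F(d)=\prod_{i=1}^br_i,\qquad
r_i=\begin{cases}\rho_{F_0}(d_i)&\text{if }d_i\ne0,\\ \E_y[F_0(y)^3\rho_g(L_{i,y}d)]&\text{if }d_i=0.\end{cases}
\]
Call $i$ \emph{bad} for $d$ if $\E_y[\rho_g(L_{i,y}d)]>1/250$. We always have $r_i\le(5M)^3$. If $i$ is not bad, then $r_i\le\max\{1-\eta,1/2\}=1-\eta$.

For fixed $d\ne0$, the indices are bad independently. By Hoeffding's inequality, each is bad with probability at most $\exp(-cp^l)$, where $c>0$ depends only on $M$. Let $\tau=\eta/(12\ln(5M))$. The probability that some $d\ne0$ has at least $\tau b$ bad indices is at most
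\[
|V|\,2^b\exp(-c\tau bp^l)<1/3,
\]
since $\log|V|=O(bl)$, $\tau=\Omega(1/l)$, and $l$ is large. So for some choice of the maps, $F$ has mean $1$ and every $d\ne0$ satisfies
\[
\rho_F(d)\le(1-\eta)^{b/2}(5M)^{3\tau b}\le\exp(-\eta b/4)\le1/K.\qedhere
\]
\end{proof}

\subsubsection{The proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\eta=\epsilon/\alpha^3$ and $K=2\alpha^3/\beta$, so that $1/\alpha=K^{R-2}$. Let $\eta_0$ be a sufficiently small constant. If $\eta\le\eta_0$, take a $(\gamma,B)$-weight from Lemma \ref{stage1} with $\gamma=1-2\eta$ and $B=5$. If $\eta>\eta_0$, then $R$ is large by assumption, and we take a $(\gamma,B)$-weight from Lemma \ref{amplify} with $\gamma=1/K$. In both cases the hypotheses of Lemma \ref{stage2} hold, and
\[
\alpha^3\gamma\le\beta-\Delta,\qquad B\le K^{O(1)},\qquad B\le1/\alpha.
\]
In both cases, too, the dimension $n_0$ of the weight satisfies
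\[
\log^*n_0\ge\tfrac12\log_\kappa(1/\eta)+\log^*K-O(1).
\]

Let $j\ge0$ be the largest integer with $B^{D^j}\le1/\alpha$. Then $j\ge\log_DR-O(1)$. Applying Lemma \ref{stage2} $j$ times gives a $(\gamma,1/\alpha)$-weight $F$ whose dimension $n$ satisfies $\log^*n\ge\log^*n_0+j-O(1)$. Since $\log^*(1/\alpha)\le\log^*K+\log^*R+O(1)$, we get
\[
\log^*n\ge h_p(\alpha,\epsilon)+\log_DR-\log^*R-O(1)\ge h_p(\alpha,\epsilon)+\tfrac12\log_DR-O(1).
\]
The function $f=\alpha F$ has all the required properties.
\end{proof}

This completes the proof of Theorem \ref{main2}. Together with Lemma \ref{values}, it proves Theorem \ref{main}.

\end{document}
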